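\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Degree-2 Abel maps by way of Weil divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Coelho, Esteves and Pacini on
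degree-2 Abel maps of nodal curves, using one Weil divisor in place of
semistable modifications. A separate convexity argument shows that the
solvability hypothesis of the theorem is always fulfilled.
\end{abstract}

\section{Introduction}

Abel's theorem identifies the complete linear series on a smooth projective
curve with the fibers of its Abel maps. One way to follow linear series as
the curve degenerates is therefore to follow these maps, with a compactified
Jacobian as target. For integral curves this was done by Altman and Kleiman
\cite{AK}. For reducible curves, the first results concerned degree~1
\cite{CE,CCE}, degree~2 for two components meeting twice \cite{Co}, and
curves of compact type \cite{CP}.

Coelho, Esteves and Pacini \cite{CEP} took up degree 2 for an arbitrary nodal
curve $C$. Let $\C/B$ be a regular smoothing of $C$, let $\P$ be a line bundle
on $\C$, and let $\J$ be Esteves's compactified Jacobian. The rule
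$(Q_1,Q_2)\mapsto\P(-Q_1-Q_2)$ on the generic fiber gives a rational map
$$
\alpha\colon\C^2:=\C\times_B\C\dashrightarrow\J.
$$
The threefold $\C^2$ has an ordinary double point at each pair of nodes. If
both nodes are reducible, the four products of components through that point
are the corners of a square, and the two small resolutions of the point
correspond to the two diagonals. Numerical conditions on the dual graph single
out the \emph{quasistable} diagonals. The main result of \cite{CEP},
Theorem~6.10, assumes that each square has one, a condition called
\emph{solvability}. It concludes that $\alpha$ is regular where both diagonals
are quasistable, and is resolved by any blowup sequence that selects the
quasistable diagonal where there is only one. It also identifies the family of
sheaves giving the resolved map, and asserts a minimality property.

The proof in \cite{CEP} blows up the triple product so as to replace nodes by
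chains of rational curves. It tabulates how the relevant divisors meet these
chains, develops a theory of direct images of line bundles under their
contraction, and compares the outcome with the numerical conditions case by
case. Abreu, Coelho and Pacini \cite[Thm.~4.2]{ACP} obtained a cleaner local
criterion, valid in every degree for curves with smooth components. They too
desingularize the family, and they rely on \cite[Props.~5.2 and~5.3]{CEP} for
the direct images. The tropical criterion of Abreu, Andria and Pacini
\cite[Thm.~A]{AAP1} and its degree-2 form \cite[Thm.~3.1]{AAP2} rest in turn
on \cite{ACP}.

The proof given here leaves the fibers as they are. Over a small modification
$T$ of $\C^2$ there is an obvious candidate for the family of sheaves, namely
$\F=\P\ox\O(-Z)$, where the Weil divisor $Z$ on $T\times_B\C$ is the sum of
the two diagonals and the twisters. At a node $xy=t$, a factorization $t=gh$
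defines a section, and the function $x-g$ shows that this section is linearly
equivalent to minus the divisor $x=g=0$. By this relation, the admissibility
inequalities of \cite{CEP} imply that $Z$ is, at each node, either principal
or equivalent to a section. So $\F$ is locally on $T$ a line bundle times the
ideal of some disjoint sections. Such a sheaf is flat with torsion-free
fibers, and its degrees on subcurves are found by counting sections. No
cohomology or intersection tables are needed. The blowups of the triple
product enter only in Lemma~\ref{triple}, because the theorem mentions a
direct image from them, which we must recognize as $\F$.

We use the definitions of \cite{CEP} but none of its results. Several
ingredients are nevertheless known. The numbers $\theta_a$ and $d_\tau$ below
are essentially those in the criterion of \cite{ACP}. The charts in
Lemma~\ref{triple}, and the fact that a section and a divisor $x=g=0$ have the
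same blowup, appear in \cite[Sec.~3]{ACP}. Lemmas~\ref{double}
and~\ref{compare} have counterparts in \cite{CEP} and \cite{AAP2}. The ideal
of a section through a node is a classical local model \cite{Kn,Fa}, and Kass
and Pagani \cite{KP} have exploited the fact that a family of torsion-free
sheaves is determined in codimension~1.

One detail of the statement has to be amended. In \cite[Thm.~6.10]{CEP} the
map $\alpha$ is said to be defined off a set $\Sigma$ of pairs of reducible
nodes. The pairs $(N,N)$ with $N$ an irreducible node must be removed too, as
Example~\ref{irr} shows. Every blowup sequence modifies these points, so the
other assertions stand as stated.

The main question left open in \cite{CEP} is whether solvability always holds.
For the Abel--Jacobi map with the trivial polarization, resolutions were found
by Pacini \cite{Pac} and again in \cite{AAP2}. Theorem~\ref{solvable} gives a
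positive answer for all polarizations and all $\P$; we know of no earlier
proof in that generality. The argument treats stability as minimization of a
quadratic function, an idea that goes back to Oda and Seshadri \cite{OS}.

The article is arranged as follows. Section~\ref{s2} fixes notation and
recalls the definitions. Section~\ref{s3} describes the blowups, and
Section~\ref{s4} computes the fibers of $\F$. The main theorem,
Theorem~\ref{main}, is deduced in Section~\ref{s5}. Section~\ref{s6}, which
is not needed for it, proves solvability. Section~\ref{s7} contains two
examples.

\section{Compactified Jacobians}\label{s2}

\subsection{Curves and quasistable sheaves}

{\bf Throughout}, $K$ is an algebraically closed field, $B:=\Spec K[[t]]$, and
$\C\to B$ is flat and projective, with $\C$ regular and with smooth generic
fiber. The special fiber is a connected nodal curve $C$ with components
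$C_1,\dots,C_p$. A node is \emph{reducible} if it lies on two components, and
\emph{irreducible} otherwise. The completed local ring of $\C$ at a node is
$K[[x,y]]$ with $t=xy$. At a reducible node we take for $x$ and $y$ Zariski
local equations of the two components. All our schemes are excellent, so
normality and reducedness pass to completions.

Let $\Gamma$ be the graph with vertex set $V:=\{1,\dots,p\}$ whose edge set
$E$ is the set of reducible nodes. A subset $I\subset V$ is \emph{proper} if
$I\neq\emptyset,V$. Let $C_I:=\bigcup_{m\in I}C_m$, let $\partial I$ be the
set of edges with exactly one end in $I$, and put $k_I:=\#\partial I$. For a
function $d$ on $V$ write $d(I):=\sum_{m\in I}d(m)$. Let $\delta_m$ be the
indicator function of $m$, and $L$ the Laplacian:
$$
(Lw)(m):=\sum\big(w(m)-w(n)\big),
$$
summed over the edges at $m$, with $n$ the other end. Thus $Lw$ is the
multidegree of $\O_\C(-\sum_m w(m)C_m)$ on $C$.

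Fix a polarization $e\colon V\to\mathbb Q$ with $f:=e(V)\in\mathbb Z$, and a
line bundle $\P$ on $\C$ whose multidegree $q$ satisfies $q(V)=f+2$. For $I$
proper, let $\beta(I)$ be the least integer satisfying
$$
\beta(I)\geq e(I)-k_I/2,\quad\text{with strict inequality if }1\in I.
$$
A function $d\colon V\to\mathbb Z$ with $d(V)=f$ is \emph{quasistable} if
$d(I)\geq\beta(I)$ for all proper $I$. For a torsion-free, rank-1 sheaf $F$ on
$C$, let $F_I$ be its restriction to $C_I$ modulo torsion, and
$\deg F_I:=\chi(F_I)-\chi(\O_{C_I})$. If $F$ has degree $f$, it is
\emph{quasistable} when $\deg F_I\geq\beta(I)$ for all proper $I$. (The upper
bounds also imposed in \cite{CEP} follow from
$\deg F_I+\deg F_{V-I}\leq f$.)

We use two basic facts, which are needed already to state the problem.
\begin{itemize}
\item[(A)] There is a proper $B$-scheme $\J$ that is a fine moduli space for
torsion-free, rank-1, quasistable sheaves of degree $f$ on the fibers of
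$\C/B$, quasistability being no condition on smooth fibers. Thus a $T$-flat
coherent sheaf on $T\times_B\C$ with such fibers defines a map $T\to\J$. These
conditions on the fibers are open in flat families. See
\cite[Thms.~A and~B, Prop.~34]{E01}.
\item[(B)] If $d\colon V\to\mathbb Z$ and $d(V)=f$, there is
$w\colon V\to\mathbb Z$, unique up to a constant, such that $d+Lw$ is
quasistable. See \cite[Thm.~32]{E01} and \cite[Thm.~4.3]{AP}.
\end{itemize}
The map $\alpha\colon\C^2\dashrightarrow\J$ is the one in the Introduction.
For each $a=(a_1,a_2)\in V^2$, fix $w_a\colon V\to\mathbb Z$ such that
$$
d_a:=q-\delta_{a_1}-\delta_{a_2}+Lw_a
$$
is quasistable.

\subsection{Abel data}

Let $Q=(Q_1,Q_2)$ be a pair of closed points of $C$. The index $\nu$ always
ranges over $\{1,2\}$. Put
$$
\square_Q:=\{a\in V^2\mid Q\in C_{a_1}\times C_{a_2}\}.
$$
For $a\in\square_Q$ and an edge $N$ with ends $m$ and $n$, set
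$$
\theta_a(N,m):=w_a(m)-w_a(n)-\#\{\nu\mid Q_\nu=N,\ a_\nu=m\}.
$$
If $N\in\partial I$ and $m\in I$, we also write $\theta_a(N,I)$ for this
number. Let $n_Q(I)$ be the number of $\nu$ such that every component through
$Q_\nu$ belongs to $I$. Summing the definition of $d_a$ over $I$ gives
$$
d_a(I)=q(I)-n_Q(I)+\sum_{N\in\partial I}\theta_a(N,I).
$$

\begin{Def}\label{adm}
A nonempty $\tau\subseteq\square_Q$ is \emph{admissible} if
$|\theta_a(N,m)-\theta_b(N,m)|\leq1$ for all $a,b\in\tau$, all edges $N$ and
both ends $m$ of $N$. For $I$ proper, put
\begin{equation}\label{dtau}
d_\tau(I):=q(I)-n_Q(I)+\sum_{N\in\partial I}\min_{b\in\tau}\theta_b(N,I).
\end{equation}
Equivalently, for any $a\in\tau$,
\begin{equation}\label{dtau2}
d_\tau(I)=d_a(I)-\sum_{N\in\partial I}
\Big(\theta_a(N,I)-\min_{b\in\tau}\theta_b(N,I)\Big).
\end{equation}
\end{Def}

Now let $Q\in E^2$. Then $\square_Q$ is the set of corners of a square. A
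\emph{diagonal} is a pair of corners differing in both coordinates. It has two
\emph{triangles}, each obtained by adding a third corner, the \emph{apex}. If
$Q_1\neq Q_2$, both diagonals are \emph{allowed}. If $Q_1=Q_2$, with ends $i$
and $j$, only $\{(i,j),(j,i)\}$ is.

\begin{Def}\label{qs}
Let $\Gamma(2)$ be obtained from $\Gamma$ by replacing each edge $N$, with
ends $m$ and $n$, by a path $m,N_m,N_n,n$. Extend $e$ by zero to the new
vertices. For a triangle $\tau$ with apex $c$, define a function $s_\tau$ on
the vertices of $\Gamma(2)$ by $s_\tau|_V:=q$ and
$$
s_\tau(N_m):=\sum_{a\in\tau}\big(w_a(m)-w_a(n)\big)
-\#\{\nu\mid Q_\nu=N,\ c_\nu=m\}.
$$
Its \emph{reduction} is the unique $\check s_\tau=s_\tau+L\zeta$, with $\zeta$
integral and zero on $V$, whose values at each pair $N_m,N_n$ are $(0,0)$,
$(-1,0)$ or $(0,-1)$. Here $L$ is the Laplacian of $\Gamma(2)$. The triangle
is \emph{quasistable} if it is admissible and $\check s_\tau$ is quasistable
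on $\Gamma(2)$. A diagonal is \emph{quasistable} if it is allowed and both its
triangles are quasistable.
\end{Def}

\begin{Def}\label{res}
A \emph{resolution} $r$ assigns to each $Q\in E^2$ a corner $r(Q)$ such that
the diagonal missing $r(Q)$ is allowed. It is \emph{quasistable} if all these
diagonals are. The \emph{singular locus} $\Sigma\subseteq E^2$ consists of the
$Q$ at which all quasistable resolutions give the same diagonal. It is
\emph{solvable} if a quasistable resolution exists. In that case $\square_Q$
has exactly one quasistable diagonal for $Q\in\Sigma$, and two for
$Q\in E^2-\Sigma$.

A \emph{blowup sequence} is a finite sequence of pairs $(I_{1,j},I_{2,j})$ of
proper subsets of $V$. Its \emph{center} consists of the $Q\in E^2$ such that
$Q_1=Q_2$ or $Q\in\partial I_{1,j}\times\partial I_{2,j}$ for some $j$. At
such a $Q$ it \emph{selects} a diagonal: the allowed one if $Q_1=Q_2$, and
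otherwise the one having a corner in $I_{1,j}\times I_{2,j}$, for the least
such $j$. The sequence \emph{resolves the Abel data} if $\Sigma$ is solvable,
the center contains $\Sigma$, and the diagonal selected at each $Q\in\Sigma$
is quasistable. It does so \emph{minimally} if moreover the center equals
$\Sigma$.
\end{Def}

\begin{Rem}
These are Definitions 6.4, 6.7 and 6.9 of \cite{CEP} in other notation. The
correction function there is $\delta(a_1,a_2,m,n)=w_a(m)-w_a(n)$. The corner
$r(Q)$ and its mirror are the two apexes, and the functions $s_1,s_2$ there
are our two $s_\tau$. The seventeen inequalities of \cite[Def.~6.4]{CEP} are
those of Definition~\ref{adm} for the five pairs $\{a,b\}$ lying in one of the
two triangles. Five concern an edge $N\neq Q_1,Q_2$, and ten concern $N=Q_1$
and $N=Q_2$ when $Q_1\neq Q_2$. When $N=Q_1=Q_2$ only two are left, because
$\theta_{(i,j)}=\theta_{(j,i)}$.
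\end{Rem}

\section{Blowups}\label{s3}

By the strict transform of a divisor we always mean its birational transform.

\subsection{The double product}

A blowup sequence gives a map $\phi\colon T\to\C^2$: blow up the diagonal
$\Delta\subset\C^2$, and then, in order, the strict transforms of the
$C_{I_{1,j}}\times C_{I_{2,j}}$. Let $D_a\subset T$ be the strict transform of
$C_{a_1}\times C_{a_2}$. At a pair of nodes $Q$, let $x_\nu,y_\nu$ be the
coordinates coming from the $\nu$-th factor, using the same $x,y$ on both
factors if $Q_1=Q_2$.

\begin{Lem}\label{double}
The following statements hold.
\begin{enumerate}
\item $T$ is normal and Cohen--Macaulay, with reduced special fiber
$\sum_aD_a$. The map $\phi$ is an isomorphism except over the center and over
the pairs $(N,N)$ with $N$ an irreducible node. The fiber over each of these
points is a projective line, along which $T$ is regular.
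\item Near the fiber over a point $Q$ of the center, $T$ depends only on the
selected diagonal. The two $D_a$ with $a$ on that diagonal contain
$\phi^{-1}(Q)$. The two with $a$ an apex meet $\phi^{-1}(Q)$ in one point
each, and these points are distinct.
\item If $N$ is a node, then at each closed point over $(N,N)$ one of $x_1$
and $y_2$ divides the other in the completed local ring.
\end{enumerate}
\end{Lem}

\begin{proof}
We only blow up reduced divisors, so nothing happens at regular points. The
singular points of $\C^2$ are the pairs of nodes $Q$, where it is the cone
$x_1y_1=x_2y_2$. There the ideal of $C_I\times C_J$ is generated by one of
$1,t,x_1,y_1$ and one of $1,t,x_2,y_2$. It is principal exactly when
$Q\notin\partial I\times\partial J$. Otherwise we may name the branches so
that it is $(x_1,y_2)$. As for $\Delta$, it contains $Q$ only if $Q_1=Q_2$,
and then its ideal is $(x_1-x_2,y_2-y_1)$. Since
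$$
\frac{x_1}{y_2}=\frac{x_2}{y_1}=\frac{x_1-x_2}{y_2-y_1},
$$
the ideals $(x_1,y_2)$, $(x_2,y_1)$ and $(x_1-x_2,y_2-y_1)$ have the same
blowup. Call the ratio $v$. One chart of the blowup has coordinates
$v,y_1,y_2$, with
\begin{equation}\label{chart}
x_1=vy_2,\qquad x_2=vy_1,\qquad t=vy_1y_2.
\end{equation}
The divisors $y_2=0$, $y_1=0$ and $v=0$ are the strict transforms of
$x_1=y_2=0$, $x_2=y_1=0$ and $x_1=x_2=0$, and the fiber over $Q$ is
$y_1=y_2=0$. The other chart is obtained by exchanging $x$ with $y$ and $v$
with $1/v$. Both are regular, so later blowups do not affect them. All the
statements can be read from these charts.
\end{proof}

In particular, the $D_a$ are all Cartier if and only if the center is $E^2$.
Then $T$ is called a \emph{good partial desingularization}, or just
\emph{good}. Any blowup sequence can be extended to a good one by appending
pairs of singletons. Hence each allowed diagonal is selected by some good $T$.

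\begin{Lem}\label{compare}
Let $T$ and $T'$ be given by blowup sequences, with $T$ good.
\begin{enumerate}
\item $T\to\C^2$ factors through $T'$ if and only if they select the same
diagonal at each point of the center of $T'$.
\item If they select different diagonals at $Q$, and $\alpha$ is regular along
the fibers over $Q$ of both $T$ and $T'$, then $\alpha$ is regular at $Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
If the diagonals agree, then $T$ and $T'$ coincide near every fiber where
$T'\to\C^2$ is not an isomorphism, so $T\dashrightarrow T'$ is regular. If
they differ at $Q$, two of the $D_a$ meet over $Q$ in $T$ but not in $T'$, so
it is not regular. This proves Statement~1.

For Statement 2, blow up the point $Q$. The exceptional divisor is the quadric
$x_1y_1=x_2y_2$ in $\mathbb P^3_K$. The ratios $(x_1:y_2)=(x_2:y_1)$ and
$(x_1:x_2)=(y_2:y_1)$ are regular along it. They map a neighborhood of it to
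$T$ and to $T'$, contracting one ruling each. So $\alpha$ is regular along the
quadric and constant on the lines of both rulings, hence constant on it. The
closure of the graph of $\alpha$ thus has a single point over $Q$. Being
proper and birational over the normal scheme $\C^2$, it is isomorphic to
$\C^2$ near $Q$, by Zariski's Main Theorem.
\end{proof}

\subsection{The triple product}

Let $T$ be good. The scheme $T\times_B\C$ is Cohen--Macaulay, with smooth
generic fiber and reduced special fiber over $B$, so it is normal. Let
$\Delta_1,\Delta_2\subset T\times_B\C$ be the graphs of the two projections
$T\to\C$. Define a Weil divisor and a reflexive sheaf by
$$
Z:=\Delta_1+\Delta_2+\sum_{a\in V^2}\sum_{m\in V}w_a(m)\,D_a\times C_m,
\qquad\F:=\P\ox\O(-Z),
$$
where $\P$ also denotes its pullbacks. We call the double sum the
\emph{vertical part} of $Z$. Over the generic point of $B$, the sheaf $\F$
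defines $\alpha$.

Following \cite{CEP}, a \emph{good partial desingularization}
$\psi\colon\wt\C^3\to T\times_B\C$ is a sequence of blowups along strict
transforms of products of three subcurves, after which all such strict
transforms are Cartier. The sheaf $\L_\psi$ on $\wt\C^3$ is the tensor product
of $\P$, the ideal of the strict transform of $\Delta_1\cup\Delta_2$, and the
line bundle of minus the strict transform of the vertical part of $Z$.

\begin{Lem}\label{triple}
$\psi_*\L_\psi=\F$.
\end{Lem}

\begin{proof}
It suffices to show that $\wt\C^3$ is normal and that $\psi$ contracts no
divisor. Indeed, then $\L_\psi=\P\ox\O(-\wt Z)$, with $\wt Z$ the strict
transform of $Z$, and $\wt Z$ and $Z$ impose the same conditions on rational
functions.

Away from the reducible nodes of the last factor, the products of subcurves
are Cartier on $T\times_B\C$, and $\psi$ is an isomorphism. Let $U\subseteq T$
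be an affine open set on which $t=\prod u_a$, with $u_a$ an equation of $D_a$
and $a$ running over the $D_a$ that meet $U$. Near a reducible node,
$U\times_B\C$ is \'etale over the hypersurface $xy=t$ in $\mathbb A^2_U$, so
we may work on the latter. The products of subcurves have ideals $(g)$,
$(g,x)$ or $(g,y)$, with $g$ a product of distinct $u_a$.

We claim that each stage of $\psi$ is covered by hypersurfaces of
$\mathbb A^2_U$ of the form
$$
x'y'=h,\qquad\text{where}\quad x=h_1x',\quad y=h_2y',
$$
and $t=h_1hh_2$ is a splitting of the $u_a$ into three groups. Such a chart is
Cohen--Macaulay and has smooth generic fiber over $B$. Its special fiber is
generically reduced, with the following components:
\begin{itemize}
\item $u_a=0$ for $u_a\mid h_1$, and $u_a=x'=0$ for $u_a\mid h$, which are the
strict transforms of $u_a=x=0$;
\item $u_a=0$ for $u_a\mid h_2$, and $u_a=y'=0$ for $u_a\mid h$, which are the
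strict transforms of $u_a=y=0$.
\end{itemize}
So the chart is normal and has no contracted divisor, and the claim implies
the lemma.

The claim follows by induction. By the list, the strict transform of $(g)$ is
principal, and that of $(g,x)$ is $g_1\cdot(g_0,x')$, where $g_1$ and $g_0$
collect the factors that $g$ shares with $h_1$ and $h$. The blowup of the
latter is covered by the charts $(x'/g_0)\,y'=h/g_0$ and
$x'\,(g_0/x')=g_0$. They have the required form, since
$y'=(h/g_0)(g_0/x')$. The case of $(g,y)$ is symmetric.
\end{proof}

\section{Admissible sets and torsion-free sheaves}\label{s4}

\begin{Prop}\label{key}
Let $T$ be good and $A\in T$ a closed point. Let $Q$ be its image in $\C^2$,
and $\tau:=\{a\mid A\in D_a\}\subseteq\square_Q$. Assume that $\tau$ is
admissible. Then $\F$ is $T$-flat along the fiber over $A$, its restriction
$F$ to that fiber is torsion-free of rank~$1$ and degree~$f$, and
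$$
\deg F_I=d_\tau(I)\quad\text{for every proper }I\subset V.
$$
\end{Prop}

\begin{proof}
Let $R:=\wh\O_{T,A}$ and $S:=\Spec R$. The formation of $\O(-Z)$ commutes with
the flat base change $S\to T$, so we may work on the normal scheme
$X:=S\times_B\C$. Write $t=\prod_{a\in\tau}u_a$, with $u_a\in R$ an equation
of $D_a$. A Weil divisor on $X$ is Cartier if it is principal in the completed
local ring at each closed point of the closed fiber $C$. At a point lying on a
single component $C_m$, the vertical part of $Z$ is the divisor of
$\prod u_a^{w_a(m)}$. In particular, $Z$ is Cartier at the smooth points of
$C$.

At a node $N$, the completed local ring of $X$ is $R[[x,y]]/(xy-t)$. Write
$\sim$ for linear equivalence on its spectrum. For $g\in R$ dividing a power
of $t$, put
$$
H(g):=\sum_{\mathfrak p}\ord_{\mathfrak p}(g)\,V(\mathfrak p,x),
$$
summed over the minimal primes $\mathfrak p$ of $t$ in $R$. Then
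$H(gg')=H(g)+H(g')$ and $H(t)=\dv(x)\sim0$. The sections of $X/S$ through $N$
correspond to the factorizations $t=gh$ into nonunits of $R$, by
$(x,y)=(g,h)$. Denote such a section by $\sigma(g)$. Modulo $x-g$ we have
$xy-t=g(y-h)$. Therefore $\dv(x-g)=H(g)+\sigma(g)$, and
\begin{equation}\label{relation}
\sigma(g)\sim-H(g).
\end{equation}
The section $\Delta_\nu$ passes through $N$ exactly when $Q_\nu=N$, and then
$\Delta_\nu=\sigma(x_\nu)$.

\smallskip
{\it Claim:} At each node $N$ we have $Z\sim-H(g_N)$ for some $g_N\in R$
dividing $t$.
\smallskip

Suppose $N$ is reducible, with ends $m$ and $n$, and with $x=0$ on $C_m$. Then
$D_a\times C_m=H(u_a)$ and $D_a\times C_n=\dv(u_a)-H(u_a)$. If $Q_\nu=N$, then
$x_\nu$ is a unit times the product of the $u_a$ with $a_\nu=m$. So
\eqref{relation} gives
$$
Z\sim\sum_{a\in\tau}\theta_a(N,m)H(u_a).
$$
Let $\theta_0$ be the least coefficient. By admissibility, every coefficient
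is $\theta_0$ or $\theta_0+1$. Subtracting $(\theta_0+1)H(t)$ proves the
claim, with
\begin{equation}\label{gN}
g_N:=\prod_{\theta_a(N,m)=\theta_0}u_a.
\end{equation}

Suppose $N$ is irreducible. The vertical part of $Z$ is principal, so
$Z\sim-H(g)$, where $g$ is the product of the $x_\nu$ with $Q_\nu=N$. If $g$
divides $t$, take $g_N:=g$. If not, then $Q=(N,N)$ and $x_1$ does not divide
$y_2$. By Lemma~\ref{double}, $g_N:=x_1/y_2=g/t$ lies in $R$. It divides
$x_1$, hence $t$. The claim is proved.

Let $\Lambda$ be the set of nodes $N$ for which neither $g_N$ nor $t/g_N$ is a
unit. At the other nodes $Z$ is principal. For $N\in\Lambda$ put
$\sigma_N:=\sigma(g_N)$. These sections are disjoint, since $S$ is local. By
the claim and \eqref{relation}, $Z-\sum_{N\in\Lambda}\sigma_N$ is Cartier.
Thus
\begin{equation}\label{structure}
\F|_X=\M\ox\I,
\end{equation}
where $\M$ is invertible and $\I$ is the ideal of
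$\coprod_{N\in\Lambda}\sigma_N$. This subscheme is $S$-flat. So $\I$ is
$S$-flat, and it restricts on $C$ to the ideal of the reduced set $\Lambda$.
Hence $F$ is torsion-free of rank~1, its degree is the generic degree $f$, and
\begin{equation}\label{special}
\deg F_I=\deg(\M|_{C_I})-\#(\Lambda\cap C_I).
\end{equation}

To evaluate this, fix $I$. We may suppose the coordinates were chosen so that
$x=0$ on $C_I$ at each $N\in\partial I$. Take $a\in\tau$ and a generic point
$\eta$ of the divisor $u_a=0$ of $S$. As $t$ is a uniformizer at $\eta$, the
scheme $X$ is regular along the fiber $C_\eta=C\ox_KK(\eta)$, and sections
meet $C_\eta$ at smooth points. By the definition of $Z$, the line bundle
$\F|_{C_\eta}$ has multidegree $d_a$. Also, $\M$ has the same multidegree on
$C_\eta$ as on $C$, because $X$ is a constant family over the connected locus
$t=0$. So \eqref{structure} gives
\begin{equation}\label{generic}
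d_a(I)=\deg(\M|_{C_I})-\#\{N\in\Lambda\mid\sigma_N(\eta)\in C_I\}.
\end{equation}

The point $\sigma_N(\eta)$ lies on the branch $x=0$ at $N$ if $g_N(\eta)=0$,
and on the branch $y=0$ otherwise. So a node outside $\partial I$ counts
equally in \eqref{special} and \eqref{generic}. A node $N\in\partial I$ counts
in \eqref{special} but not in \eqref{generic} exactly when $g_N(\eta)\neq0$.
(Such a node is in $\Lambda$, since \eqref{gN} is never a unit.) By
\eqref{gN}, this happens exactly when $\theta_a(N,I)$ exceeds the minimum,
necessarily by~1. Comparing with \eqref{dtau2}, we get
$\deg F_I=d_\tau(I)$.
\end{proof}

\section{The degree-$2$ Abel map}\label{s5}

\subsection{Quasistability}

For $I\subseteq V$, let $I^+$ consist of $I$ and of all the new vertices of
$\Gamma(2)$ on edges having an end in $I$. If $I$ is proper, so is $I^+$, and
$\beta(I^+)=\beta(I)$.

\begin{Lem}\label{reduction}
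If $\tau$ is an admissible triangle, then $\check s_\tau(I^+)=d_\tau(I)$ for
every proper $I$. In particular, if $\tau$ is quasistable, then
$d_\tau(I)\geq\beta(I)$.
\end{Lem}

\begin{proof}
Write $s:=s_\tau$ and $\check s=s+L\zeta$. Then $\check s(I^+)$ is $q(I)$ plus
one term for each edge $N$ with an end $m$ in $I$. Let $n$ be the other end.
If $n\in I$, the term is $s(N_m)+s(N_n)=-\#\{\nu\mid Q_\nu=N\}$, and these
terms add up to $-n_Q(I)$. If $n\notin I$, the term is
$\kappa:=s(N_m)+s(N_n)+\zeta(N_n)$, and
$$
3\kappa=\big(2s(N_m)+s(N_n)\big)+\big(\check s(N_m)+2\check s(N_n)\big).
$$
The second summand is $0$, $-1$ or $-2$. The first is
$\sum_{a\in\tau}\theta_a(N,m)$, because for each $\nu$ two corners of $\tau$
have the $\nu$-th coordinate of the apex and one does not. So $\kappa$ is the
floor of the average of the three $\theta_a(N,m)$. By admissibility this is
their minimum, and we recover \eqref{dtau}.
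\end{proof}

\subsection{The resolution}

The following is \cite[Thm.~6.10]{CEP}, with the amendment explained in the
Introduction.

\begin{Thm}\label{main}
Assume that $\Sigma$ is solvable. Let $\Sigma'$ consist of $\Sigma$ and of the
pairs $(N,N)$ with $N$ an irreducible node. Then $\alpha$ is regular on
$\C^2-\Sigma'$.

Furthermore, let $\wh\C^2\to\C^2$ be given by a blowup sequence. Let
$\wt\phi\colon\wt\C^2\to\C^2$ and $\psi\colon\wt\C^3\to\wt\C^2\times_B\C$ be
good partial desingularizations. For $Q\in E^2$, let $r(Q)$ be a corner $a$
such that $D_a\subset\wt\C^2$ does not contain $\wt\phi^{-1}(Q)$.
\begin{enumerate}
\item If the sequence resolves the Abel data, then $\alpha$ extends to a
morphism $\wh\alpha\colon\wh\C^2\to\J$. If moreover $\wt\phi$ factors through
$\phi'\colon\wt\C^2\to\wh\C^2$, then $r$ is quasistable, and $\psi_*\L_\psi$
defines a morphism $\wt\C^2\to\J$ equal to $\wh\alpha\phi'$.
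\item If the sequence resolves the Abel data minimally and $r$ is quasistable,
then $\wt\phi$ factors through $\wh\C^2$.
\end{enumerate}
\end{Thm}

\begin{proof}
{\it Claim:} Let $T$ be good, and $A\in T$ a closed point over $Q$. If
$Q\in E^2$, assume that the diagonal selected at $Q$ is quasistable. Then $\F$
defines a morphism to $\J$ on a neighborhood of $A$, which extends $\alpha$.

Let $\tau:=\{a\mid A\in D_a\}$. By Proposition~\ref{key}, the openness of
flatness and (A), it is enough to show that
\begin{equation}\label{condition}
\tau\text{ is admissible, and }d_\tau(I)\geq\beta(I)\text{ for all proper }I.
\end{equation}
This holds for singletons, by the choice of the $w_a$. It holds for
quasistable triangles by Lemma~\ref{reduction}, and so for their nonempty
subsets by \eqref{dtau}. If neither $Q_\nu$ is a reducible node, $\tau$ is a
singleton. If both are, $\tau$ lies in a triangle of the selected diagonal, by
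Lemma~\ref{double}. If just one is, replace the other by a reducible node on
its component, which exists because $C$ is connected and reducible. This does
not change the differences $\theta_a-\theta_b$ for $a,b\in\tau$, so by
\eqref{dtau2} it does not affect \eqref{condition}. Now $\tau$ lies in a side
of a square, hence in a quasistable triangle, by solvability. The claim is
proved.

The map $\alpha$ is regular over the generic point of $B$. Let
$Q\notin\Sigma'$ be a closed point of $\C^2$. If $Q\notin E^2$, any good $T$
is isomorphic to $\C^2$ near $Q$, and the claim applies. If $Q\in E^2$, both
diagonals are quasistable, and each is selected by a good $T$; apply the claim
to both and use Lemma~\ref{compare}. So $\alpha$ is regular on
$\C^2-\Sigma'$.

Suppose the sequence resolves the Abel data, and extend it to one giving a
good $T$. By Lemma~\ref{double}, $T$ and $\wh\C^2$ coincide over a
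neighborhood of $\Sigma'$, and the claim applies at every closed point over
$\Sigma'$. Elsewhere $\alpha$ is already regular. This gives $\wh\alpha$.

By Lemma~\ref{double}, the diagonals of $r$ are those selected by $\wt\C^2$.
If $\phi'$ exists, then on $\Sigma$ they are those selected by $\wh\C^2$, by
Lemma~\ref{compare}, and so are quasistable. Off $\Sigma$ every diagonal is
quasistable. Hence $r$ is quasistable, and the claim applies at every closed
point of $\wt\C^2$. So $\F$, which equals $\psi_*\L_\psi$ by
Lemma~\ref{triple}, defines a morphism $\wt\C^2\to\J$. It agrees with
$\wh\alpha\phi'$ over the generic point of $B$, hence everywhere, as $\wt\C^2$
is integral and $\J$ is separated.

Finally, under the hypotheses of Statement 2, the center of $\wh\C^2$ is
$\Sigma$. At each of its points, $\wh\C^2$ and $\wt\C^2$ both select the only
quasistable diagonal. Lemma~\ref{compare} gives the factorization.
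\end{proof}

\section{Solvability}\label{s6}

We first record the converse of Lemma~\ref{reduction}.

\begin{Lem}\label{converse}
A triangle satisfying \eqref{condition} is quasistable.
\end{Lem}

\begin{proof}
For a set $J$ of vertices of $\Gamma(2)$, put
$\gamma(J):=\check s_\tau(J)-e(J)+k_J/2$. For $J$ proper we need
$\gamma(J)\geq0$, strictly if $1\in J$. Let $I:=J\cap V$. We check
$\gamma(J)\geq\gamma(I^+)$ one edge of $\Gamma$ at a time. On an edge with an
end in $I$, the set $I^+$ contains both new vertices, where
$\check s_\tau\leq0$, and it cuts the path as few times as possible. On any
other edge $I^+$ contributes $0$, and $J$ contributes either $0$ or at least
$-1+2/2$.

If $I$ is proper, we conclude by Lemma~\ref{reduction}. If $I=\emptyset$, then
$\gamma(J)\geq0$ and $1\notin J$. If $I=V$, then
$\check s_\tau(J)\geq f=e(J)$ and $k_J>0$.
\end{proof}

\begin{Thm}\label{solvable}
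For all $\Gamma$, $e$ and $q$, the singular locus is solvable.
\end{Thm}

\begin{proof}
Put $e':=e+\epsilon(p\delta_1-1)$, with $\epsilon>0$ so small that, for each
proper $I$, an integer is at least $\beta(I)$ if and only if it is at least
$e'(I)-k_I/2$.

Fix $Q\in E^2$. Name the ends of each edge $N$ as $N'$ and $N''$. Identify
$a\in\square_Q$ with the point $z\in\{0,1\}^2$ having $z_\nu=1$ exactly when
$a_\nu=Q_\nu'$, and put $q_0:=q-\delta_{Q_1''}-\delta_{Q_2''}$. Let
$\rho\colon\mathbb R\to\mathbb R$ take the value $n^2/2$ at each integer $n$
and be affine in between. On $\mathbb R^V\times[0,1]^2$ define
\begin{align*}
\lambda_N(w,z)&:=w(N')-w(N'')-\sum_{Q_\nu=N}z_\nu,\\
\Phi(w,z)&:=\sum_{N\in E}\rho\big(\lambda_N(w,z)\big)
+\sum_{m\in V}\big(q_0(m)-e'(m)\big)w(m).
\end{align*}
The function $\Phi$ is convex. Adding a constant to $w$ does not change it, so
we may normalize $w$ and the $w_a$ to vanish at the vertex 1. Since $\rho$ is
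even, with right derivative $\lfloor\lambda\rfloor+1/2$, the one-sided
derivative of $\Phi$ as $w$ moves in the direction of the indicator function
of $I$ is
\begin{equation}\label{derivative}
\Big(q_0(I)+\sum_{N\in\partial I}\lfloor\pm\lambda_N\rfloor\Big)
-e'(I)+\frac{k_I}{2},
\end{equation}
with the sign $+$ exactly when $N'\in I$. At an integral point $(w,a)$, the
expression in parentheses is $(q-\delta_{a_1}-\delta_{a_2}+Lw)(I)$. Also,
$\pm\lambda_N(w_a,a)$ differs from $\theta_a(N,I)$ by a constant independent
of $a$.

The hyperplanes $\lambda_N\in\mathbb Z$ cut the normalized domain into
polytopes, on each of which $\Phi$ is affine. Their vertices are integral.
Indeed, the matrix of the forms $\lambda_N$ and $z_\nu$ comes from the
incidence matrix of an oriented graph by deleting a column, then appending
columns and rows with a single nonzero entry $\pm1$. So all its minors are $0$
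or $\pm1$; see \cite[Ch.~19]{Sch}.

For each corner $a$, the function $\Phi(\cdot,a)$ grows quadratically, so it
attains its minimum $\mu_a$ at an integral point. There \eqref{derivative} is
nonnegative for every proper $I$, so by (B) that point is $w_a$.

Choose an allowed diagonal $\{a,b\}$, with apexes $c$ and $c'$, such that
\begin{equation}\label{choice}
\mu_a+\mu_b\leq\mu_c+\mu_{c'}.
\end{equation}
This is clearly possible if $Q_1\neq Q_2$. If $Q_1=Q_2$, then $\Phi$ depends
on $z$ only through $z_1+z_2$. For the allowed diagonal, $\mu_a=\mu_b$ is then
the minimum of $\Phi$ over the midpoint of the square, and \eqref{choice}
follows from convexity.

We show that $\tau:=\{a,b,c\}$ is quasistable; the same argument applies with
$c'$. Let $\ell$ be the affine function of $z$ that equals $\mu$ on $\tau$. By
\eqref{choice}, $\ell(c')\leq\mu_{c'}$. So $\Phi-\ell$ is nonnegative at all
integral points, hence everywhere. It vanishes at $(w_a,a)$, $(w_b,b)$ and
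$(w_c,c)$, and by convexity on their convex hull. A sum of convex functions is
affine only if each of them is. So each $\rho\circ\lambda_N$ is affine on the
hull. Since $\rho$ changes slope at every integer, the values of $\lambda_N$
at the three points differ by at most 1. Thus $\tau$ is admissible.

At the barycenter of the three points, $\lfloor\pm\lambda_N\rfloor$ is
therefore the least of the three values of $\pm\lambda_N$. By \eqref{dtau2},
the expression in parentheses in \eqref{derivative} is then $d_\tau(I)$. The
barycenter minimizes $\Phi-\ell$, so \eqref{derivative} is nonnegative there,
that is, $d_\tau(I)\geq\beta(I)$. Lemma~\ref{converse} finishes the proof.
\end{proof}

\begin{Rem}
So $\alpha$ is always resolved at $Q\in E^2$ by one of the two small
resolutions, and \eqref{choice} gives one that works. Another question raised
in \cite{CEP} is whether some symmetric blowup sequence always resolves the
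Abel data minimally. We do not settle it.
\end{Rem}

\section{Examples}\label{s7}

\begin{Exa}
Let $C$ have two components meeting at two nodes $N_1$ and $N_2$, and take
$e=(0,0)$ and $q=(2,0)$. Then $\beta(\{1\})=0$ and $\beta(\{2\})=-1$. We may
take $w_{(2,2)}=\delta_2$ and the other $w_a$ zero. For $Q=(N_1,N_2)$ we find
$$
\begin{array}{c|cccc}
a&(1,1)&(1,2)&(2,1)&(2,2)\\\hline
\theta_a(N_1,2)&0&0&-1&0\\
\theta_a(N_2,2)&0&-1&0&0
\end{array}
$$
and $\theta_a(N_\nu,1)=-1-\theta_a(N_\nu,2)$. All four triangles are
admissible and have $d_\tau(\{1\})=0$. However, $d_\tau(\{2\})$ is $-2$ if
$\tau$ contains both $(1,2)$ and $(2,1)$, and $-1$ otherwise. So $\F$ is flat
over both small resolutions of $Q$, but only the diagonal $\{(1,1),(2,2)\}$ is
quasistable. The sequence $(\{1\},\{1\})$ resolves the Abel data minimally, in
agreement with \cite[Sec.~7]{CEP}.
\end{Exa}

\begin{Exa}\label{irr}
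Let $N$ be an irreducible node and $T$ good. At each closed point of the line
over $(N,N)$ the set $\tau$ is a singleton, so $\F$ extends $\alpha$ along
that line. In the chart \eqref{chart} we have $x_1x_2=vt$, so $Z\sim-H(v)$ at
$N$, in the notation of Proposition~\ref{key}. By \eqref{structure}, the fiber
of $\F$ is invertible at $N$ where $v\neq0$, and is not where $v=0$. So the
extension is not constant on the line, and $\alpha$ is not regular at $(N,N)$.
Hence $\Sigma'$ cannot be replaced by $\Sigma$ in Theorem~\ref{main}.
\end{Exa}

\end{document}
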